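\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,mathrsfs,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\TSP}{TSP}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\EMD}{EMD}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tours, cuts and lamplighter embeddings beyond random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a tree, the length of the shortest tour through a set $S$ is a weighted count of the cuts that split $S$. The same is therefore true, up to the distortion, on any metric space that embeds into random trees. We show that the converse fails. For every $\e>0$ there are finite metric spaces on which all tour lengths are within a factor $1+\e$ of such a count, and whose distortion into distributions over trees is arbitrarily large. In the other direction, we show that an $n$-point space whose tour lengths admit a constant factor approximation of this kind has separation modulus $\exp(O(\sqrt{\log\log n}))$. As an application we construct a finitely generated group $\Gamma$ whose lamplighter group $\Z_2\wr\Gamma$ admits a bi-Lipschitz embedding into $L_1$, although $\Gamma$ does not embed into random trees and the earth mover distance over $\Gamma$ does not embed into $L_1$.
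\end{abstract}

\section{Introduction}

Much of the usefulness of metric embeddings comes from one kind of target space. On a tree, transportation costs, tour lengths and the optima of many clustering problems are given by explicit formulas or short recursions, and Bartal's random embeddings~\cite{Bar96} carry these over to general metric spaces at a controlled price. Mendel and Naor~\cite{MN10} extended the method to a large family of non-linear objectives by demanding more of the random trees, and showed that the price of their maximum gradient embeddings is $\Theta((\log n)^2)$. Results of this kind say how much is lost if one chooses to pass through trees. They do not say whether one has to.

In this paper we take up the second question for the length of a traveling salesman tour. We ask whether a metric space on which tour lengths behave as they do on a tree must embed into random trees. The answer is negative, even if the behavior is reproduced up to a factor $1+\e$. It follows that there are lamplighter groups which embed into $L_1$ for a reason that has nothing to do with tree embeddings of the base.

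Let $(X,d)$ be a finite metric space. A random non-contractive embedding $f:X\to Z$, in which the target may also be random, has \emph{distortion} at most $D$ if $\E[d_Z(f(x),f(y))]\le D\,d(x,y)$ for all $x,y\in X$. We write $\tau(X)$ for the least distortion that can be achieved when the targets are weighted trees. Fakcharoenphol, Rao and Talwar~\cite{FRT04} proved that $\tau(X)=O(\log |X|)$.

A partition is \emph{$\Delta$-bounded} if its parts have diameter at most $\Delta$. The \emph{separation modulus} $\SEP(X)$ is the least $\sigma$ such that for every $\Delta>0$ some random $\Delta$-bounded partition separates each pair $x,y$ with probability at most $\sigma d(x,y)/\Delta$. If $\Phi$ is the ratio between the largest and the smallest non-zero distance in $X$, then
\begin{equation}\label{eq:sep-tau}
\SEP(X)\lesssim \tau(X)\lesssim \SEP(X)\log(2\Phi),
\end{equation}
see~\cite{Bar96,AM26}. Here and below $\lesssim$ hides a universal constant.

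For $S\subseteq X$ let $\TSP(S)$ be the length of the shortest closed tour through $S$. Thus $\TSP(\{x,y\})=2d(x,y)$, and $\TSP(S)=0$ if $|S|\le1$. A set $A\subseteq X$ \emph{cuts} $S$ if $S$ meets both $A$ and $X\setminus A$. A \emph{cut function} is a set function of the form
$$
F(S)=\sum_{A\subseteq X}w_A\,\mathbf 1_{\{A\text{ cuts }S\}},\qquad w_A\ge0 .
$$
For any depot $o\in X$ the function $S\mapsto F(S\cup\{o\})$ is a weighted coverage function, so it is monotone and submodular. We define $\kappa(X)$ to be the least $D$ for which some cut function satisfies
$$
\TSP(S)\le F(S)\le D\cdot\TSP(S)\qquad\text{for all }S\subseteq X.
$$
A tour through $S$ crosses the boundary of every set that cuts $S$ at least twice. Consequently
\begin{equation}\label{eq:pairs}
F\le D\cdot \TSP\qquad\Longleftrightarrow\qquad F(\{x,y\})\le 2D\,d(x,y)\ \text{ for all }x,y\in X.
\end{equation}
For an infinite metric space, $\tau$, $\SEP$ and $\kappa$ denote the suprema over its finite subsets.

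On a tree $\TSP$ is itself a cut function, with one set for each edge. Averaging over a random embedding gives $\kappa(X)\le\tau(X)$. Our main theorem says that this inequality has no converse, and that nevertheless $\kappa$ controls the separation modulus up to a slowly growing factor. As usual, $\log^*n$ is the number of times that $\log_2$ must be applied to $n$ to obtain a number at most $1$.

\begin{theorem}\label{thm:main}
For every $\e>0$ there is $c>0$, and there are $n$-point metric spaces $X$ with $n$ arbitrarily large, such that
$$
\kappa(X)\le1+\e\qquad\text{and}\qquad \SEP(X)\ge 2^{c\log^*n}.
$$
In the opposite direction, if $X$ is any metric space with $n\ge16$ points and $\kappa(X)=D$, then
$$
\SEP(X)\le CD\exp\left(C\sqrt{\log(2D)\log\log n}\right),
$$
where $C$ is a universal constant.
\end{theorem}

By~\eqref{eq:sep-tau}, the spaces in the first assertion have unbounded distortion into random trees, and hence also unbounded distortion in the stronger sense of~\cite{MN10}. By the second assertion, among spaces with $\log\Phi\le(\log n)^{o(1)}$ we have $\kappa(X)\le(\log n)^{o(1)}$ if and only if $\tau(X)\le(\log n)^{o(1)}$. The two bounds in Theorem~\ref{thm:main} are far apart, and we have not determined the true rate of growth.

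The bound on the separation modulus is proved in Section~\ref{sec:upper}. It repeatedly lowers the number of balls that are needed to cover each part of a random partition. The minimax theorem and the correlated sampling of Kleinberg and Tardos~\cite{KT02} are used in each round.

The examples are constructed in Section~\ref{sec:covers} from iterated $\Z_2$-homology covers. These covers and their walls were used by Arzhantseva, Guentner and \v Spakula~\cite{AGS12} to obtain a space that embeds coarsely into Hilbert space and lacks property A. We use a different feature of them: the walls that cut a set in the cover contain a Steiner tree for its projection. A related connection between flows and Steiner trees is familiar from free metabelian groups~\cite{DLS93}. The walls of one cover thus pay for tours in the graph below it. They create new distances, which are paid for by the next cover at a smaller scale, and the process stops when the scale reaches the length of an edge.

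\subsection{Lamplighter groups and the earth mover distance}

Let $\Gamma$ be a finitely generated group with a word metric. The \emph{lamplighter group} $\Z_2\wr\Gamma$ consists of the pairs $(\sigma,x)$, where $\sigma\subseteq\Gamma$ is finite and $x\in\Gamma$. For the standard generators, the distance from $(\sigma,x)$ to $(\sigma',x')$ is $|\sigma\triangle\sigma'|$ plus the length of the shortest walk from $x$ to $x'$ that visits $\sigma\triangle\sigma'$. The \emph{earth mover distance} $\EMD(\mu,\mu')$ between finitely supported probability measures on a metric space $X$ is the least expected distance in a coupling of $\mu$ and $\mu'$. We write $\EMD(X)$ for the resulting metric space.

The embeddability of these two constructions into $L_1$ has been studied along parallel lines. The $L_1$ distortion of $\EMD(X)$ is at most $\tau(X)$, by the work of Charikar~\cite{Cha02} and Indyk and Thaper~\cite{IT03}. Baudier, Motakis, Schlumprecht and Zs\'ak~\cite{BMSZ22} observed that the lamplighter metric over $X$ has $L_1$ distortion $O(\tau(X))$. For free groups a bi-Lipschitz embedding is due to Cornulier, Stalder and Valette~\cite{CSV12}, and Naor and Peres~\cite{NP11} asked about $\Z_2\wr\Z^2$. As far as we know, every base space whose lamplighter metric was known to embed into $L_1$ also embeds into random trees.

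The link between lamplighters and cut functions is the following proposition. Its proof is the wall construction of~\cite{CSV12}, and we include it for completeness.

\begin{proposition}\label{prop:lamp}
The group $\Z_2\wr\Gamma$ embeds into $L_1$ with distortion at most $3\kappa(\Gamma)$.
\end{proposition}

\begin{proof}
Embeddability into $L_1$ with a given distortion is determined by finite subsets. So fix finitely many elements, a finite set $X\subseteq\Gamma$ that contains all their lamps and positions, and a cut function on $X$ with $\TSP\le F\le\kappa(\Gamma)\TSP$. For $A\subseteq X$ put
$$
k_A(\sigma,x)=\begin{cases}(1,\sigma\setminus A)&\text{if }x\in A,\\ (0,\sigma\cap A)&\text{if }x\notin A.\end{cases}
$$
Given $(\sigma,x)$ and $(\sigma',x')$, let $S=(\sigma\triangle\sigma')\cup\{x,x'\}$. Then $k_A(\sigma,x)\ne k_A(\sigma',x')$ exactly when $A$ cuts $S$. Discrete metrics embed isometrically into $\ell_1$, so $|\sigma\triangle\sigma'|+\frac12F(S)$ is an $\ell_1$ metric. The shortest walk from $x$ to $x'$ through $S$ has length between $\frac12\TSP(S)$ and $\frac32\TSP(S)$, and the result follows.
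\end{proof}

In Section~\ref{sec:groups} we place the examples of Theorem~\ref{thm:main} inside a single group, while keeping $\kappa$ bounded.

\begin{theorem}\label{thm:group}
There is a finitely generated group $\Gamma$ with the following properties.
\begin{enumerate}
\item $\kappa(\Gamma)\le160$. In particular $\Z_2\wr\Gamma$ admits a bi-Lipschitz embedding into $L_1$.
\item $\SEP(\Gamma)=\infty$. In particular $\Gamma$ has no embedding into random trees with finite distortion.
\item There is $\theta>0$ such that $\EMD(\Gamma)$ contains $(Y,d_Y^\theta)$, for every finite metric space $(Y,d_Y)$, with uniformly bounded distortion. In particular $\EMD(\Gamma)$ has no bi-Lipschitz embedding into $L_1$.
\end{enumerate}
\end{theorem}

For the earth mover distance itself, the $L_1$ distortion is known to have the same order as $\tau$ on Hamming cubes~\cite{KN06}, on planar grids and diamond graphs~\cite{GO26}, and on grids of every dimension~\cite{GORY26}. Gartland, Ostrovskii, Rabani and Young~\cite{GORY26} ask whether it can be embedded into $L_1$ by a method that is really different from random trees. We do not answer that question. Theorem~\ref{thm:group} gives a positive answer to its lamplighter analogue, and shows that the two embedding problems are not equivalent.

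\section{Proof of the separation bound in Theorem~\ref{thm:main}}\label{sec:upper}

We begin with a way to turn a cut function into a random partition, which will also be used in Section~\ref{sec:covers}. For a partition $\PP$ we write $\PP(x)$ for the part that contains $x$. Balls are closed, and their centers may be any points of $X$.

\begin{lemma}\label{lem:split}
Let $F$ be a cut function on a finite set, with weights $w_A$, and let $t>0$. Select each set $A$ independently with probability $1-e^{-tw_A}$, and let $\PP_t$ be the partition generated by the selected sets. Then $\Pr[\PP_t(x)\ne\PP_t(y)]\le tF(\{x,y\})$. Moreover, suppose that $F(S')\ge a(|S'|-1)$ for all non-empty subsets $S'$ of a set $S$. Then the number $N_t$ of parts that meet $S$ satisfies
$$
\E\big[|S|-N_t\big]\le e^{-at}|S|.
$$
\end{lemma}

\begin{proof}
The first assertion is a union bound. For the second, let each $A$ arrive at the times of an independent Poisson process of rate $w_A$, so that $\PP_t$ is generated by the sets that have arrived by time $t$. An arrival of $A$ increases $N_t$ by the number of parts $P$ for which $A$ cuts $P\cap S$. Given $\PP_t$, the expected rate of increase of $N_t$ is therefore
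$$
\sum_{P\in\PP_t}F(P\cap S)\ge a(|S|-N_t).
$$
Hence $u(t)=\E[|S|-N_t]$ satisfies $u'\le-au$.
\end{proof}

We also need the partition of Calinescu, Karloff and Rabani~\cite{CKR04}.

\begin{lemma}\label{lem:CKR}
If $Y\subseteq X$ is covered by $N$ balls of radius $\Delta/4$, then $Y$ has a random $\Delta$-bounded partition that separates each pair $x,y$ with probability $O(\log(2N))\,d(x,y)/\Delta$.
\end{lemma}

For the rest of this section fix a cut function on $X$ with $\TSP\le F\le D\cdot\TSP$. The next lemma is one round of the construction. It either divides a covering number by about $k$, or replaces it by about $k$ at the cost of a larger radius.

\begin{lemma}\label{lem:round}
Let $0<w\le R$, put $r=400DR$, and let $k\ge2$ be an integer. Suppose that $Y\subseteq X$ is covered by at most $N$ balls of radius $R$. Then $Y$ has a random partition that separates each pair $x,y$ with probability at most $8d(x,y)/w$, and each of whose parts is covered either by at most $100k$ balls of radius $r+w$ or by at most $120N/k$ balls of radius $R+w$.
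\end{lemma}

\begin{proof}
Let $\PP$ be the partition of Lemma~\ref{lem:split} with $t=5/r$. By~\eqref{eq:pairs},
\begin{equation}\label{eq:Psep}
\Pr[\PP(x)\ne\PP(y)]\le\frac{d(x,y)}{40R}.
\end{equation}
Call a set \emph{admissible} if it is a union of at most $100k$ balls of radius $r$, or of at most $120N/k$ balls of radius $R$. The empty set is allowed. A \emph{rule} assigns an admissible set $U(P)$ to each part $P$ of each outcome of $\PP$. We claim that for every probability measure $\pi$ on $Y$ there is a rule such that, for $x$ drawn from $\pi$ independently of $\PP$,
\begin{equation}\label{eq:rule}
\Pr\big[x\in U(\PP(x))\big]\ge\tfrac14 .
\end{equation}

As long as some ball of radius $r$ contains more than $1/(100k)$ of mass that has not yet been removed, remove this ball. Fewer than $100k$ balls are removed. If their union has mass at least $\frac14$, assign it to every part. Otherwise let $\pi'$ be $\pi$ conditioned on the remaining points. Every ball of radius $r$ then has $\pi'$-measure at most $1/(75k)$.

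Draw $x_1,\ldots,x_k$ independently from $\pi'$. The expected number of indices $i$ such that $d(x_i,x_j)\le r$ for some $j\ne i$ is at most $k/75$. The other points are more than $r$ apart, so Lemma~\ref{lem:split} applies to them with $a=r$. Hence the number $M$ of parts of $\PP$ that contain a sample point satisfies
$$
\E[k-M]\le \frac{k}{75}+e^{-5}k\le0.021k .
$$
At most $2(k-M)$ indices share their part with another index. By symmetry, $x_1$ is alone in its part with probability at least $0.95$. On the other hand, given $x_1$ and $\PP$ with $\pi'(\PP(x_1))>6/k$, the probability that $x_1$ is alone is at most $e^{-6(k-1)/k}\le e^{-3}<0.05$. So for $x$ drawn from $\pi'$,
\begin{equation}\label{eq:small}
\Pr\big[\pi'(\PP(x))\le6/k\big]\ge0.9 .
\end{equation}

Partition $Y$ into at most $N$ clusters, each contained in a ball of radius $R$, and let $Q(x)$ be the cluster of $x$. With probability at least $0.9$ we have $\pi'(Q(x))\ge1/(10N)$. By~\eqref{eq:Psep}, the expected fraction of the mass of $Q(x)$ that lies outside $\PP(x)$ is at most $\frac1{20}$, so this fraction is at most $\frac12$ with probability at least $0.9$. Together with~\eqref{eq:small}, this shows that with probability at least $0.7$,
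$$
\pi'(\PP(x))\le\frac6k\qquad\text{and}\qquad\pi'\big(\PP(x)\cap Q(x)\big)\ge\frac1{20N}.
$$
If $\pi'(P)>6/k$ put $U(P)=\emptyset$. Otherwise let $U(P)$ be the union of the balls of those clusters $Q$ for which $\pi'(P\cap Q)\ge1/(20N)$. There are at most $120N/k$ such clusters. This rule succeeds with probability at least $\frac34\cdot0.7$ under $\pi$, which proves~\eqref{eq:rule}.

There are finitely many rules. By the minimax theorem there is a random rule, independent of $\PP$, for which~\eqref{eq:rule} holds at every fixed $x\in Y$. A \emph{trial} consists of a sample of $\PP$, a sample of this rule, and an independent number $\xi$ that is uniform in $[0,w]$. It \emph{captures} $x$ if $d(x,U(\PP(x)))\le\xi$. Perform an infinite sequence of independent trials. Place two points of $Y$ in the same part if they are first captured in the same trial and lie in the same part of $\PP$ in that trial. The parts have the required covers.

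Finally, fix $x,y\in Y$, and call a trial bad if $\PP$ separates $x$ and $y$ or exactly one of them is captured. By~\eqref{eq:Psep}, a trial is bad with probability at most $d(x,y)/(40R)+d(x,y)/w\le2d(x,y)/w$. The pair is separated only if the first trial that captures one of them is bad. Each trial captures $x$ with probability at least $\frac14$, so this has probability at most $8d(x,y)/w$.
\end{proof}

\begin{proof}[Proof of the separation bound in Theorem~\ref{thm:main}]
Fix $\Delta>0$. Put $L=\log\log n$ and $M=800D$, and define
$$
\eta=\tfrac14e^{-\sqrt{L\log M}},\qquad
\ell=\lfloor 2L/\eta\rfloor+1,\qquad
q=\left\lfloor\sqrt{L/\log M}\right\rfloor+1,\qquad
R_0=\frac{\Delta}{8M^q},\qquad w=\frac{R_0}{\ell}.
$$
We refine the trivial partition of $X$ in $\ell$ rounds. Each part carries a label $(i,N)$, which after $s$ rounds certifies that it is covered by at most $N$ balls of radius $M^iR_0+sw$. Initially $X$ has the label $(0,n)$.

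A part is \emph{active} if $N^{\eta/2}\ge200$. In each round we apply Lemma~\ref{lem:round} to every active part, with $k=\lceil N^\eta\rceil$ and with the current radius $R$, which is at most $2M^iR_0$. We have
$$
120N/k\le N^{1-\eta/2},\qquad 100k\le N^{2\eta},\qquad 400DR\le M^{i+1}R_0 .
$$
So each new part can be given one of the labels $(i,N^{1-\eta/2})$ and $(i+1,N^{2\eta})$.

An active part has $\log N\ge1$, and each round multiplies $\log N$ by at most $1-\eta/2$. Hence no part is active after $\ell$ rounds. Similarly, an active part with first label $i$ satisfies $(2\eta)^i\log n\ge1$, so that $i\le\sqrt{L/\log M}$. It follows that every final part has $i\le q$, and is covered by $e^{O(1/\eta)}$ balls of radius $2M^qR_0=\Delta/4$.

Applying Lemma~\ref{lem:CKR} to each final part gives a $\Delta$-bounded partition. It separates $x$ and $y$ with probability at most
$$
\left(\frac{8\ell}{w}+\frac{O(1)}{\eta\Delta}\right)d(x,y)\lesssim \ell^2M^q\,\frac{d(x,y)}{\Delta}
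\lesssim ML^2e^{3\sqrt{L\log M}}\,\frac{d(x,y)}{\Delta}.
$$
Since $L^2\lesssim e^{\sqrt L}$ and $\log M\lesssim\log(2D)$, this is the required bound.
\end{proof}

\section{Examples from iterated homology covers}\label{sec:covers}

Let $G=(V,E)$ be a finite connected graph with a base vertex $o$. We regard a set of edges $h\subseteq E$ as a vector over $\Z_2$, and write $\partial h\in\Z_2^V$ for the indicator of the vertices that have odd degree in $h$. The \emph{$\Z_2$-homology cover} $\widetilde G$ has the vertex set
$$
\big\{(v,h):\ v\in V,\ h\subseteq E,\ \partial h=\mathbf 1_v+\mathbf 1_o\big\}.
$$
For each edge $e=vv'$ of $G$, the vertex $(v,h)$ is joined to $(v',h+e)$. The projection $(v,h)\mapsto v$ is a covering map whose fibers have $2^{|E|-|V|+1}$ points. The graph $\widetilde G$ is connected, since each such $h$ is the set of edges used an odd number of times by some walk from $o$ to $v$. The \emph{wall} of $e\in E$ is the set $W_e=\{(v,h):e\in h\}$.

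\begin{lemma}\label{lem:walls}
The number of walls that cut a pair of vertices of $\widetilde G$ is at most their distance. If $S$ is a set of at least two vertices of $\widetilde G$ whose projections are at distance at least $r>0$ from each other in $G$, then at least $r|S|/2$ walls cut $S$.
\end{lemma}

\begin{proof}
The endpoints of an edge of $\widetilde G$ are separated by exactly one wall, which gives the first assertion. For the second, let $E'$ be the set of edges $e$ for which $W_e$ cuts $S$. If $(v,h)$ and $(v',h')$ are distinct points of $S$, then $h+h'\subseteq E'$ and $\partial(h+h')=\mathbf 1_v+\mathbf 1_{v'}$. So $E'$ contains a path from $v$ to $v'$. Now view the edges of $G$ as unit intervals. The open balls of radius $r/2$ around the projections of the points of $S$ are disjoint, and $E'$ has length at least $r/2$ inside each of them.
\end{proof}

Fix $0<\theta\le\frac12$, and let $m$ be the least integer with $2^m>\diam G$. Put $G_0=G$, and let $G_{j+1}$ be the $\Z_2$-homology cover of $G_j$. Our space $X=X(G,\theta)$ is the vertex set of $G_m$. For $x,y\in X$ let $d_j(x,y)$ be the graph distance between their projections to $G_j$, so that $d_0\le d_1\le\cdots\le d_m$. Define
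$$
r_j=2^{m-j},\qquad a_j=r_j^\theta-r_{j+1}^\theta\quad(0\le j<m),\qquad a_m=1,
$$
so that $\sum_{i\ge j}a_i=r_j^\theta$. The metric on $X$ is
\begin{equation}\label{eq:metric}
d(x,y)=\sum_{j=0}^ma_j\min\left\{1,\frac{d_j(x,y)}{r_j}\right\}.
\end{equation}
The last summand equals $1$ whenever $x\ne y$, so all non-zero distances are at least $1$.

Let $\omega(u)=\sum_ja_j\min\{1,u/r_j\}$. We will use the estimates
\begin{equation}\label{eq:omega}
\omega(u)\le(1+4\theta)u^\theta\quad(u\ge1),\qquad\qquad\omega(u)\ge(u/2)^\theta\quad(1\le u\le2^m).
\end{equation}
Indeed, the terms with $r_j\le u$ add up to the largest $r_j^\theta$ among them. This is at most $u^\theta$, and it is at least $(u/2)^\theta$ if $u\le2^m$. The terms with $r_j>u$ have $a_j\le\theta r_j^\theta$, so they add up to at most $\theta u^\theta/(1-2^{\theta-1})\le4\theta u^\theta$.

\begin{proposition}\label{prop:tower}
For every $\e>0$ there is $0<\theta\le\frac12$ such that for every finite connected graph $G$ with at least two vertices, the space $X=X(G,\theta)$ satisfies $\kappa(X)\le1+\e$, and $\EMD(X)$ contains $(G,d_G^\theta)$ with distortion at most $1+\e$.
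\end{proposition}

\begin{proof}
Fix an integer $b\ge1$. For $j<m$, apply Lemma~\ref{lem:split} to the walls of $G_{j+1}$, each with weight $1$, and with $t=2^b/r_j$. Let $\PP_j$ be the pull-back to $X$ of the resulting random partition. Let $\PP_m$ be the partition into singletons. Then
$$
F(S)=\sum_{j=0}^ma_j\,\E\big[\text{number of parts of }\PP_j\text{ that cut }S\big]
$$
is a cut function on $X$.

We first bound $F$ from above. Let $x\ne y$. If $j<m-b$, then $a_j=2^{b\theta}a_{j+b}$, and Lemmas~\ref{lem:split} and~\ref{lem:walls} give
$$
\Pr[\PP_j(x)\ne\PP_j(y)]\le\min\left\{1,\frac{2^bd_{j+1}(x,y)}{r_j}\right\}\le\min\left\{1,\frac{d_{j+b}(x,y)}{r_{j+b}}\right\}.
$$
The indices $j\ge m-b$ have total weight at most $2^{b\theta}=2^{b\theta}a_m$. A separated pair is cut by exactly two parts. Comparing with~\eqref{eq:metric} we get $F(\{x,y\})\le2\cdot2^{b\theta}d(x,y)$, so by~\eqref{eq:pairs},
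\begin{equation}\label{eq:Fupper}
F\le2^{b\theta}\TSP .
\end{equation}

Next we bound $F$ from below. Fix $S\subseteq X$ with $|S|\ge2$. Choose sets $S_0\subseteq S_1\subseteq\cdots\subseteq S_m$ such that $S_j$ is a maximal subset of $S$ whose points are at $d_j$-distance at least $r_j$ from each other. This is possible because $d_j$ increases with $j$ while $r_j$ decreases. The set $S_0$ is a single point and $S_m=S$. Put $N_j=|S_j|$ if $|S_j|\ge2$, and $N_j=0$ otherwise.

Suppose that $j<m$ and $N_j\ge2$, and let $n_j$ be the number of parts of $\PP_j$ that meet $S_j$. By Lemma~\ref{lem:walls}, the image of $S_j$ in $G_{j+1}$ satisfies the hypothesis of Lemma~\ref{lem:split} with $a=r_j/2$. Hence $\E[N_j-n_j]\le\delta N_j$, where $\delta=e^{-2^{b-1}}$. If $n_j\ge2$ then all of these $n_j$ parts cut $S$, and if $n_j=1$ then $N_j-2(N_j-n_j)\le0$. In both cases at least $N_j-2(N_j-n_j)$ parts cut $S$. Exactly $N_m$ parts of $\PP_m$ cut $S$. Therefore
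\begin{equation}\label{eq:Flower}
F(S)\ge(1-2\delta)\sum_{j=0}^ma_jN_j .
\end{equation}

We now construct a tour whose length is close to the last sum. For $j<m$, assign to each point of $S_{j+1}$ a parent in $S_j$ at $d_j$-distance less than $r_j$, the points of $S_j$ being their own parents. Let $p_j(x)\in S_j$ be the ancestor of $x\in S$. Since $d_j\le d_i$ for $i\ge j$, we have $d_j(x,p_j(x))\le\sum_{i\ge j}r_i<2r_j$. The maps $p_j$ define nested partitions of $S$, so we can order $S$ cyclically in such a way that each class of each partition is an arc. Exactly $N_j$ consecutive pairs then have different images under $p_j$.

Consider a consecutive pair $x,y$, and let $j\ge1$ be the least index with $p_j(x)\ne p_j(y)$. For $i<j$ we have $d_i(x,y)\le d_{j-1}(x,y)\le4r_{j-1}=8r_j$. For $i\ge j$ we have $8r_j/r_i\ge1$. So by~\eqref{eq:metric} and~\eqref{eq:omega},
$$
d(x,y)\le\omega(8r_j)\le(1+4\theta)8^\theta\sum_{i\ge j}a_i .
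$$
The indices $i\ge j$ are exactly those for which $p_i(x)\ne p_i(y)$. Summing over the consecutive pairs gives
\begin{equation}\label{eq:tour}
\TSP(S)\le(1+4\theta)8^\theta\sum_{i=0}^ma_iN_i .
\end{equation}
It follows from~\eqref{eq:Fupper}, \eqref{eq:Flower} and~\eqref{eq:tour} that
$$
\kappa(X)\le\frac{(1+4\theta)2^{(b+3)\theta}}{1-2\delta}.
$$
This is at most $1+\e$ if we first take $b$ large and then take $\theta$ small.

For the last assertion we map each vertex $v$ of $G$ to the uniform measure $\mu_v$ on its fiber in $X$, as is done for quotients of the cube in~\cite{KN06}. Since $d_j\ge d_0$ for all $j$, every point above $v$ is at distance at least $\omega(d_G(v,v'))$ from every point above $v'$. Lifting a shortest path from $v$ to $v'$ gives a bijection between the two fibers that moves each point by at most $d_G(v,v')$ in every $d_j$. Thus $\EMD(\mu_v,\mu_{v'})=\omega(d_G(v,v'))$. By~\eqref{eq:omega} the distortion is at most $(1+4\theta)2^\theta\le1+\e$.
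\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Let $\theta$ be as in Proposition~\ref{prop:tower}. Let $G$ be a $3$-regular expander with $N$ vertices, where $N$ is large. Thus at least $\alpha|U|$ edges leave every set $U$ of at most $N/2$ vertices, where $\alpha>0$ is a universal constant. Put $K=\lfloor\log_2(N/6)\rfloor$. A ball of radius $K$ in $G$ has at most $N/2$ vertices, and $K\le\diam G<2^m\lesssim K$.

Let $X=X(G,\theta)$ and $\Delta=\frac12(K/2)^\theta$. Suppose that $A\subseteq X$ has diameter at most $\Delta$. Since $d\ge\omega(d_0)$, it follows from~\eqref{eq:omega} that the projection of $A$ has diameter less than $K$ in $G$. So it has at most $N/2$ vertices. Let $u(v)$ be the number of points of $A$ above $v$. The edges of $G_m$ above an edge $vv'$ form a perfect matching between the two fibers, so at least $|u(v)-u(v')|$ of them leave $A$. Applying expansion to the level sets of $u$, we see that at least $\alpha|A|$ edges of $G_m$ leave $A$.

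Hence every $\Delta$-bounded partition of $X$ cuts at least a fraction $\alpha/3$ of the edges of $G_m$. Each of these edges has length $\omega(1)\le3$ in the metric $d$. Therefore
$$
\SEP(X)\ge\frac{\alpha\Delta}{9}\gtrsim2^{\theta m}.
$$
Finally, the cover of a $3$-regular graph with $s\ge8$ vertices has $s2^{s/2+1}\le2^s$ vertices. So $n=|X|$ satisfies $\log^*n\le m+\log^*N\le2m$ when $N$ is large, and we may take $c=\theta/3$.
\end{proof}

\begin{remark}
The proof also shows where tours and transportation part ways. A tour through $S$ only has to reach one representative of each cluster of $S$, and the walls isolate any choice of representatives. A transportation problem can spread its mass evenly over a whole fiber, and then it sees the graph $G$ itself.
\end{remark}

\section{From finite metric spaces to finitely generated groups}\label{sec:groups}

We first record two operations that keep $\kappa$ under control. A metric space is a \emph{tree of blocks} if it is a union of subspaces, called blocks, and each of its finite subsets lies in a subspace that is built from finitely many blocks by repeatedly gluing on a new block at a single point.

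\begin{lemma}\label{lem:glue}
If every block of a tree of blocks $Z$ has $\kappa\le D$, then $\kappa(Z)\le D$. If $X$ has a random non-contractive embedding with distortion $M$ into spaces with $\kappa\le D$, then $\kappa(X)\le MD$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to treat two spaces $Z_1,Z_2$ glued at a point. Let $q_i$ be the retraction onto $Z_i$ that collapses the other space. Then $\TSP(S)=\TSP(q_1S)+\TSP(q_2S)$, and $q_i^{-1}(A)$ cuts $S$ exactly when $A$ cuts $q_iS$. So we can add the pull-backs of the two cut functions. For the second assertion, pull back the cut function of the random target and take its expectation $F$. Then $F\ge\TSP$ because the embedding is non-contractive, and $F\le MD\cdot\TSP$ by~\eqref{eq:pairs}.
\end{proof}

The \emph{$\ell$-subdivision} of a graph is obtained by replacing each edge by a path with $\ell$ edges.

\begin{lemma}\label{lem:graph}
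Let $X$ be a metric space with $n\ge3$ points, in which all non-zero distances are at least $1$. There is a finite connected graph $H$ of maximum degree at most $3$ such that for every $\ell\ge1$, the $\ell$-subdivision $R$ of $H$ contains $X$ with distortion at most $4$ and satisfies $\kappa(R)\le8\kappa(X)$.
\end{lemma}

\begin{proof}
For each $x\in X$ take a path whose vertices are the pairs $(x,y)$ with $y\ne x$, and call one of its vertices $x$. For each pair $\{x,y\}$, join $(x,y)$ to $(y,x)$ by a connecting path with $s_{xy}=n\lceil d(x,y)\rceil$ edges. This is $H$. In its $\ell$-subdivision $R$ we have
$$
n\ell\, d(x,y)\le d_R(x,y)\le4n\ell\, d(x,y).
$$

Delete a uniformly random edge from each subdivided connecting path. What remains is a family of trees $T_x$ with $x\in T_x$. Let $Z$ be the space $(X,4n\ell d)$ with $T_x$ glued on at each $x$. The identity map from $R$ to $Z$ is non-contractive, and $\kappa(Z)\le\kappa(X)$ by Lemma~\ref{lem:glue}. An edge that is not deleted keeps its length. An edge of the connecting path of $\{x,y\}$ is deleted with probability $1/(\ell s_{xy})$, and its endpoints are then at distance at most $\ell(s_{xy}+2n+4nd(x,y))\le7\ell s_{xy}$ in $Z$. So the distortion is at most $8$, and Lemma~\ref{lem:glue} applies again.
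\end{proof}

\subsection{Small cancellation groups as random trees of blocks}

Let $H_1,H_2,\ldots$ be finite connected graphs of maximum degree at most $3$. We place subdivisions of them in a group by means of Gromov's graphical small cancellation~\cite{Gro03}.

The generators are $a,b,c_1,\ldots,c_5$. Color the edges of each $H_k$ with five colors, so that adjacent edges get different colors, and orient them arbitrarily. Choose large integers $q_k$ with $q_{k+1}\ge2q_k$, and put $\ell_k=128q_k$. Let $R_k$ be the $\ell_k$-subdivision of $H_k$. We label the path that replaces an edge of color $i$ by a word
$$
c_i\,a^{p_1}\,b\,a^{p_2}\,b\cdots b\,a^{p_{128}}\,c_i ,
$$
where the exponents lie in $[3q_k/4,5q_k/4]$ and add up to $\ell_k-129$. If $q_k$ is large enough, we can arrange that no exponent is used twice in $R_k$. Exponents used in different graphs are then different as well.

The labelling is reduced, meaning that a word can be read in at most one way from a given vertex. A \emph{piece} is a non-backtracking path whose label can also be read in another place in $\bigsqcup_kR_k$. A non-backtracking path with $4q_k$ edges in $R_k$ contains a maximal run of $a$'s together with the letters on both sides of it. The length of this run determines its position. So every piece in $R_k$ has fewer than $\ell_k/32$ edges, while every cycle in $R_k$ has at least $3\ell_k$ edges. This is the graphical $C'(1/96)$ condition.

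Let $\Gamma$ be the group on these generators whose relators are the labels of the closed paths in the graphs $R_k$. Let $\G$ be its Cayley graph, with metric $d$, and write $|x|=d(1,x)$. All the relators have even length, so $\G$ is bipartite. A \emph{copy} is the image $R$ of a label-preserving map from some $R_k$ to $\G$, and we write $\ell_R=\ell_k$. We need the following standard facts.
\begin{enumerate}
\item[(G1)] Each label-preserving map from $R_k$ to $\G$ is an isometric embedding with convex image.
\item[(G2)] A path that lies in two different copies $R$ and $R'$ has fewer than $\min\{\ell_R,\ell_{R'}\}/32$ edges.
\item[(G3)] A simple cycle in $\G$ that is not contained in a single copy has two edge-disjoint subpaths, each of which makes up more than nine tenths of a simple cycle in some copy.
\end{enumerate}
Fact (G1) is proved by Gruber and Sisto~\cite{GS18}, and (G2) holds because such a path is a piece. Fact (G3) is Greendlinger's lemma. By~\cite{Gru15,GS18}, the cycle bounds a disc diagram whose faces are simple cycles of the graphs $R_k$ and whose interior arcs are pieces. If there is more than one face, then at least two faces consist of a single exterior arc and at most three interior arcs~\cite[Chapter~V]{LS77}.

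In each copy $R$ fix a vertex $g_R$ for which $|g_R|$ is least.

\begin{lemma}\label{lem:geodesics}
\begin{enumerate}
\item[(i)] Every geodesic from $1$ to a vertex of a copy $R$ first meets $R$ at distance less than $\ell_R/32$ from $g_R$, and then stays in $R$.
\item[(ii)] If a vertex $x$ has two neighbors that are closer to $1$, then $x$ lies in a copy $R$ with $d(g_R,x)>\ell_R/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $g$ be the first vertex of the geodesic in $R$. The geodesic stays in $R$ after $g$ by (G1). Suppose that $g\ne g_R$. Let $\gamma$ and $\gamma'$ be geodesics from $1$ to $g$ and to $g_R$ that meet $R$ only at their endpoints, and let $u$ be their last common vertex. Let $\beta\subseteq R$ be a geodesic from $g$ to $g_R$. Together with the parts of $\gamma$ and $\gamma'$ after $u$, it forms a simple cycle that is not contained in $R$. By (G2) it suffices to show that $\beta$ lies in a second copy.

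This is clear if the whole cycle lies in a copy. Otherwise one of the two subpaths in (G3), say $\rho$, does not have $u$ as an interior vertex. It makes up more than nine tenths of a simple cycle $c$ in a copy $R'$. A geodesic contained in $c$ has at most $|c|/2$ edges. So $\rho$ is not contained in $\beta$, and hence $R'\ne R$. If $\rho$ did not contain $\beta$, it would consist of a subpath of $\gamma$ or $\gamma'$ and a possibly empty subpath of $\beta$. By (G2) it would then have at most $|c|/2+|c|/96$ edges, which is too few. Thus $\beta\subseteq\rho\subseteq R'$.

For (ii), take geodesics from $1$ to $x$ through the two neighbors, and let $u$ be their last common vertex before $x$. Their parts after $u$ form a simple cycle. If this cycle lies in a copy $R$, then both geodesics end with at least $3\ell_R/2$ edges in $R$. Otherwise (G3) gives a subpath that does not have $u$ as an interior vertex and makes up more than nine tenths of a simple cycle $c$ in a copy $R$. Each geodesic contributes at most $|c|/2$ edges to it, so both of them end with more than $0.4|c|>\ell_R$ edges in $R$. In either case (i) gives $d(g_R,x)>\ell_R-\ell_R/32$.
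\end{proof}

Call a vertex $x\in R$ \emph{deep} in $R$ if $d(g_R,x)\ge\ell_R/16$. By Lemma~\ref{lem:geodesics}(i), every geodesic from $1$ to such a vertex ends with at least $\ell_R/32$ edges in $R$. By (G2), a vertex is therefore deep in at most one copy. Lemma~\ref{lem:geodesics}(i) also gives
\begin{equation}\label{eq:height}
|x|\ge|g_R|+d(g_R,x)-\ell_R/32\qquad\text{for all }x\in R.
\end{equation}

The next proposition detaches each copy from the rest of the graph at a random distance from $g_R$. This is similar to the way in which cycles are cut in the embedding of outerplanar graphs into random trees~\cite{GNRS04}.

\begin{proposition}\label{prop:blocks}
The graph $\G$ has a random non-contractive embedding with distortion at most $10$ into trees of blocks, in which every block is a single edge or is isomorphic to some $R_k$.
\end{proposition}

\begin{proof}
For each copy $R$ choose independently a uniformly random integer $t_R$ with $\ell_R/8\le t_R<\ell_R/4$. The \emph{core} of $R$ is the set of vertices $x\in R$ with $d(g_R,x)>t_R$. These vertices are deep, so different cores are disjoint. An edge $xy$ of $R$ is \emph{severed} by $R$ if $d(g_R,x)=t_R$ and $d(g_R,y)=t_R+1$.

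We note that in this case $|y|>|x|$. To see this, take a geodesic from $1$ to $y$, and let $g$ be its first vertex in $R$. Go from $g_R$ to $x$ along a geodesic, then to $y$, then back to $g$ along the given geodesic, and finally from $g$ to $g_R$ along a geodesic. This closed walk lies in $R$ and has fewer than $3\ell_R$ edges. So its edges form a tree, and it crosses $xy$ a second time. The last segment is too short to reach $xy$. Hence the given geodesic passes through $x$.

We now define a graph $\G'$. Start with the vertices of $\G$. For each copy $R$ add a new graph $\widehat R$ isomorphic to $R$, and identify its vertex $g_R$ and the vertices of its core with the corresponding vertices of $\G$. Also keep each edge of $\G$, unless it belongs to a copy $R$ and has an endpoint in the core of $R$. The blocks of $\G'$ are the graphs $\widehat R$ and the kept edges. The \emph{root} of $\widehat R$ is $g_R$, and the root of a kept edge is its endpoint closer to $1$. By~\eqref{eq:height}, the root of a block is strictly closer to $1$ than every other vertex of $\G$ in that block.

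We claim that each vertex $x\ne1$ of $\G$ is a non-root vertex of exactly one block. If $x$ is in the core of $R$, then it is a non-root vertex of $\widehat R$ and lies in no other core. All edges from $x$ towards $1$ lie in $R$, so none of them is kept. If $x$ is in no core, then by Lemma~\ref{lem:geodesics}(ii) it has exactly one neighbor $y$ with $|y|<|x|$. If $xy$ were not kept, it would be severed with $y$ in the core, and we have seen that this implies $|y|>|x|$. This proves the claim.

Adding the blocks in order of the distance of their roots from $1$, we see that each one meets the earlier ones only in its root. So $\G'$ is a tree of blocks. The natural map from $\G'$ to $\G$ takes edges to edges and fixes the vertices of $\G$. Hence the metric $d'$ of $\G'$ dominates $d$.

It remains to bound the expected $d'$-distance between the endpoints of an edge $e=xy$ of $\G$. If $e$ is not severed, this distance is $1$. The endpoints of an edge severed by $R$ are deep in $R$. So at most one copy $R$ can sever $e$, and it does so with probability at most $8/\ell_R$. Suppose that this happens, with $y$ in the core. We can go from $y$ to $g_R$ inside $\widehat R$ in $t_R+1$ steps, and then follow the geodesic of $\G$ from $g_R$ to $x$. Let $I(e)$ be the set of the first $\ell_R/16$ edges of this geodesic. Its remaining edges have endpoints that are deep in $R$ and outside the core, so they are not severed by any copy. The $d'$-distance between $x$ and $y$ is therefore at most $L(e)$, where
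$$
L(e)=\begin{cases}\ell_R/2+\sum_{e'\in I(e)}L(e')&\text{if }e\text{ is severed by }R,\\ 1&\text{if $e$ is not severed.}\end{cases}
$$

Let the height of an edge be the larger of the distances of its endpoints from $1$. The edges in $I(e)$ have height at most $|g_R|+\ell_R/16$. By~\eqref{eq:height}, every edge that $R$ can sever has height at least $|g_R|+\ell_R/8-\ell_R/32$, which is larger. So $L$ is well defined by induction on the height. The same induction shows that $L(e')$ depends only on the numbers $t_{R'}$ for those copies $R'$ that can sever an edge of height at most that of $e'$. In particular $L(e')$ is independent of $t_R$ for $e'\in I(e)$. If $\E[L(e')]\le10$ for all edges $e'$ of smaller height, then
$$
\E[L(e)]\le1+\frac8{\ell_R}\left(\frac{\ell_R}2+10\cdot\frac{\ell_R}{16}\right)=10 .
$$
So this bound holds for every edge, and the triangle inequality completes the proof.
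\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\theta$ be given by Proposition~\ref{prop:tower} with $\e=1$. Let $X_1,X_2,\ldots$ be the spaces $X(G,\theta)$, where $G$ runs over all finite connected graphs with at least three vertices. Let $H_k$ be the graph obtained from $X_k$ by Lemma~\ref{lem:graph}, and let $\Gamma$ be the group constructed above from $H_1,H_2,\ldots$.

We have $\kappa(R_k)\le16$ for all $k$. By Proposition~\ref{prop:blocks} and Lemma~\ref{lem:glue} it follows that $\kappa(\Gamma)\le160$, and Proposition~\ref{prop:lamp} gives the embedding of $\Z_2\wr\Gamma$.

By (G1), the group $\Gamma$ contains every $X_k$ with distortion at most $4$. The proof of Theorem~\ref{thm:main} shows that $\sup_k\SEP(X_k)=\infty$. Hence $\SEP(\Gamma)=\infty$, and $\tau(\Gamma)=\infty$ by~\eqref{eq:sep-tau}.

Finally, $\EMD(\Gamma)$ contains each $\EMD(X_k)$ with distortion at most $4$. So it contains $(G,d_G^\theta)$ with distortion at most $8$ for every finite connected graph $G$. Every finite metric space embeds with distortion at most $2$ into such a graph. If $G$ is a bounded degree expander with $N$ vertices, then the argument of Linial, London and Rabinovich~\cite{LLR95} shows that $(G,d_G^\theta)$ has $L_1$ distortion $\Omega((\log N)^\theta)$. Hence $\EMD(\Gamma)$ has no bi-Lipschitz embedding into $L_1$.
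\end{proof}

\end{document}
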